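\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dksh}{\ensuremath{{\sf D}k{\sf SH}}}
\newcommand{\Val}{{\sf Val}}
\newcommand{\Opt}{{\sf Opt}}
\newcommand{\Vol}{{\sf Vol}}
\newcommand{\Ent}{{\sf Ent}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{An Elementary Proof of the Characterization\\ of Approximability for Biased CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
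In a $\mu$-biased Boolean CSP, one maximizes the fraction of satisfied constraints while setting at most a $\mu$ fraction of the variables, by weight, to $1$. Ghoshal and Lee showed that the best approximation ratio for every predicate is governed by {\sc Densest}-$k$-{\sc SubHypergraph} (\dksh). They also showed that, under the Small Set Expansion Hypothesis, the ratio for \dksh{} of constant arity $r$ with $k=\mu n$ is $\Theta(\mu^{r-1}\log(1/\mu))$.

We give short, self-contained proofs of these results. The main step is a new reduction from Small Set Expansion to \dksh. It uses no long code, Fourier analysis, invariance principle or Gaussian isoperimetry. Its soundness follows from subadditivity of entropy and a one-variable Taylor estimate. The reduction also improves the hardness factor from $O(r^3\mu^{r-1}\log(1/\mu))$ to $O(r^2\mu^{r-1}\log(1/\mu))$.
\end{abstract}

\section{Introduction}

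A cardinality constraint can change the complexity of a Constraint Satisfaction Problem (CSP) completely. A system of {\sf AND} constraints is satisfied by the all-ones labeling. If only a $\mu$ fraction of the variables may be $1$, the same system becomes an instance of {\sc Densest}-$k$-{\sc SubHypergraph} (\dksh). For {\sc Max-Cut}, on the other hand, a constant approximation ratio survives however small the \emph{bias} $\mu$ is.

Ghoshal and Lee~\cite{GL22} explained this difference. They expressed the best ratio for any predicate in terms of the best ratio for \dksh, and determined the latter under the Small Set Expansion Hypothesis (SSEH). Most of the difficulty lies in their hardness result. It composes a biased dictatorship test with the outer verifier of Raghavendra, Steurer and Tulsiani~\cite{RST12}. The analysis needs the invariance principle, Gaussian stability bounds, a concentration lemma for the biases of long codes, and a decoding of influential coordinates into a non-expanding set. This paper addresses the following question.

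\begin{itemize}
\item[$\triangleright$] \emph{Can the tight dependence on $\mu$ be derived directly from the expansion of small sets?}
\end{itemize}

We show that it can, in about two pages. We also give short proofs of the remaining steps, so that the whole characterization is proved here from standard facts.

\subsection{Our Main Results}

Let $\psi:\{0,1\}^r\to\{0,1\}$ be a predicate that is not identically zero. Let $\cM_\psi$ be the set of its accepting strings that are minimal in the coordinatewise order, and let $\|\beta\|_0$ be the Hamming weight of a string $\beta$. We write $\alpha_{\le\mu}(\psi)$ for the best polynomial-time approximation ratio on vertex-weighted $\mu$-biased instances of $\psi$. We write $\alpha_{(\mu)}(\dksh_d)$ for the best ratio for \dksh{} of arity $d$ with $k=\mu|V|$ and uniform vertex weights. The predicate is \emph{bias independent} if $\inf_{\mu\in(0,1/2)}\alpha_{\le\mu}(\psi)>0$. Section~\ref{sec:prelim} gives the full definitions.

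The first two theorems are the characterization of~\cite{GL22}.

\begin{theorem}\label{thm:cond}
Assuming SSEH, $\psi$ is bias independent if and only if $\|\beta\|_0\le1$ for all $\beta\in\cM_\psi$.
\end{theorem}

\begin{theorem}\label{thm:curve}
For all $r\ge2$, all predicates $\psi$ of arity $r$ and all $\mu\in(0,1/2)$,
\[
\alpha_{\le\mu}(\psi)\ \asymp_r\ \min_{\beta\in\cM_\psi}\alpha_{(\mu)}\big(\dksh_{\|\beta\|_0}\big),
\]
where $\asymp_r$ denotes equality up to factors independent of $\mu$ that may depend on $r$.
\end{theorem}

{\bf Hardness and Approximation for \dksh.} Let $\Opt_\mu(H)$ be the largest fraction of the hyperedges of $H$ that a set of at most $\mu|V(H)|$ vertices can contain. The proof of the next theorem is our main contribution.

\begin{theorem}\label{thm:hard}
Assume SSEH, and fix $r\ge2$ and $\mu\in(0,1/2)$. For hypergraphs $H$ of arity $r$, it is {\sf NP}-hard to distinguish between
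\[
\textnormal{\bf YES: }\ \Opt_\mu(H)\ge\frac{\mu}{288\,r^2\ln(r/\mu)}
\qquad\text{and}\qquad
\textnormal{\bf NO: }\ \Opt_\mu(H)\le 8\mu^r .
\]
\end{theorem}

In~\cite{GL22} the gap is $\Omega(\mu/(r^3\log(1/\mu)))$ versus $O(\mu^r)$, for $\mu<2^{-r}$. In that range $\ln(r/\mu)\le2\ln(1/\mu)$, so Theorem~\ref{thm:hard} is stronger by a factor of order $r$. We also reprove the matching algorithm.

\begin{theorem}\label{thm:alg}
There is an absolute constant $c>0$ such that, for all fixed $r\ge2$ and $\mu\in(0,1)$, a randomized polynomial-time algorithm approximates $\dksh_r$ with $k=\mu|V|$ within the ratio $c\,\mu^{r-1}\ln(1/\mu)$.
\end{theorem}

\begin{corollary}\label{cor:tight}
Assume SSEH. Let $d=\max_{\beta\in\cM_\psi}\|\beta\|_0$ and $\mu\in(0,1/2)$. Then $\alpha_{\le\mu}(\psi)\asymp_r\mu^{d-1}\ln(1/\mu)$ if $d\ge2$, and $\alpha_{\le\mu}(\psi)\asymp_r1$ if $d\le1$.
\end{corollary}

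\begin{remark}[Conventions]\label{rem:conv}
As in~\cite{GL22}, an algorithm for a vertex-weighted CSP may return a labeling of weight up to $(1+\eta)\mu$. We fix any $\eta\in(0,1]$ and let the hidden constants depend on it. Algorithms may be randomized, so Theorem~\ref{thm:cond} and Corollary~\ref{cor:tight} presuppose ${\sf NP}\not\subseteq{\sf BPP}$. All our reductions are deterministic. Hence Theorems~\ref{thm:cond} and~\ref{thm:curve} also hold for deterministic algorithms, the former presupposing only ${\sf P}\ne{\sf NP}$.
\end{remark}

The paper~\cite{GL22} has a separate application to large-alphabet CSPs under the Unique Games Conjecture, which we do not treat.

\subsection{Related Works}

{\bf Reductions from Small Set Expansion.} Raghavendra and Steurer~\cite{RS10} introduced SSEH. The idea of using randomly permuted tuples of $\Theta(1/\delta)$ vertices comes from their work and from~\cite{RST12}. The latter attaches long codes to these tuples, and this framework underlies the later reductions in~\cite{LRV13,Man18,GL22,GL23}. We keep the tuples and discard the long codes. Correlating a fraction $\Theta(1/(r^2\log(1/\mu)))$ of the coordinates is the choice made in~\cite{GL22}, following Khot and Saket~\cite{KS15}.

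{\bf Entropy and Martingales.} Lemma~\ref{lem:entropy} is the argument that Impagliazzo, Moore and Russell~\cite{IMR14} used to prove Chang's inequality. Bounding a moment along a martingale is a classical route to hypercontractivity~\cite{Nev76}. Entropy was also used in~\cite{BKRW17} to analyze a different reduction to {\sc Densest}-$k$-{\sc Subgraph}. To our knowledge, Lemma~\ref{lem:step}, which combines an entropy bound with small set expansion, is new, as is the resulting soundness proof.

{\bf Densest Subgraphs and Biased CSPs.} Minimal strings, heavy dummy variables and the replacement of a weighted variable by a cloud of copies all come from~\cite{GL22}. The algorithm there combines a reduction from~\cite{CHK11}, the {\sc Max-2-CSP} algorithm of Kindler, Kolla and Trevisan~\cite{KKT15}, and an arity reduction from~\cite{MNT16}. Ours rounds the relaxation of Feige and Seltser~\cite{FS97}. It follows the plan of~\cite{KKT15}, with exponential weights in place of Gaussian thresholds, and then uses the same arity reduction. Recently, Rashkovits~\cite{Ras26} derived hardness of {\sc Densest}-$k$-{\sc Subgraph} within some constant factor at $k=n/2$ from a cut gap problem rather than from SSEH. That result does not concern the dependence on $\mu$.

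\section{Overview}

{\bf Hardness of \dksh.} We start from a graph $G=(V,E)$ and must decide whether it has a non-expanding set $S$ of volume $\delta$. The new vertices are tuples in $V^R$, where $R\approx\mu/\delta$. A hyperedge consists of $r$ tuples. In each of $m\ll R$ positions, their entries are random neighbors of a common vertex. All other entries are independent, and each tuple is then shuffled. If $S$ exists, the tuples that meet $S$ form a set of volume at most $\mu$ and value $\Omega(m\delta)$.

Because of the shuffling, an arbitrary solution acts as a symmetric function $f$ on $V^R$. Its value is at most the $r$-th moment of the conditional mean of $f$ given the $m$ common vertices. We reveal these vertices one at a time. Each step multiplies the conditional mean by a factor $Gh$, where $h$ is a one-coordinate marginal of $f$. Symmetry forces $h$ to have relative entropy $O(\ln(r/\mu)/R)$. Thus $h$ is noticeably above $1$ only on a set of volume $O_{r,\mu}(\delta)$. In the NO case such sets expand, so $Gh$ is almost never much above $1$. A Taylor estimate then shows that the $r$-th moment grows by a factor $1+O(r^2\ln(r/\mu)/R)$. We can therefore take $m\asymp R/(r^2\ln(r/\mu))$ and lose only a constant factor overall.

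{\bf From Predicates to \dksh.} The algorithmic direction of Theorem~\ref{thm:curve} must handle both the zeros of a minimal string and variables of large weight. One independent rounding step handles both, so the enumeration over heavy variables in~\cite{GL22} is not needed.

\part{Bias Dependence Characterization}

\section{Preliminaries}\label{sec:prelim}

{\bf Hypergraphs.} In a hypergraph $H=(V,E)$ of arity $d$, every hyperedge has $d$ distinct vertices. As in~\cite{GL22}, hyperedges may have multiplicities or weights, and $e\sim E$ is drawn accordingly. For $T\subseteq V$ put $\Vol(T)=|T|/|V|$ and $\Val_H(T)=\Pr_{e\sim E}[e\subseteq T]$. The problem $\dksh_d$ asks to maximize $\Val_H(T)$ subject to $\Vol(T)\le\mu$. Adding vertices never lowers the value, so we may equally require $|T|=\lfloor\mu|V|\rfloor$. For $d=0$ the problem is trivial, and for $d=1$ it is solved by taking the vertices of largest degree.

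{\bf Biased CSPs.} An instance $\Psi$ of $\psi$ has a set $V$ of variables, weights $w:V\to\mathbb{R}_{\ge0}$ summing to $1$, and a weighted set $E$ of $r$-tuples of distinct variables. A labeling $\sigma:V\to\{0,1\}$ has weight $w(\sigma)=\sum_v w(v)\sigma(v)$ and value $\Val_\Psi(\sigma)=\Pr_{e\sim E}[\psi(\sigma(e))=1]$. Let $\Opt_\mu(\Psi)$ be the largest value of a labeling of weight at most $\mu$. An $\alpha$-approximation returns a labeling of weight at most $(1+\eta)\mu$ and value at least $\alpha\,\Opt_\mu(\Psi)$.

We use the following standard lemma twice.

\begin{lemma}\label{lem:shrink}
Suppose all hyperedges have at most $d$ vertices, and $1\le d\le k\le|T|$. In polynomial time one can find $T'\subseteq T$ with $|T'|=k$ and $\Val_H(T')\ge\big(k/(d|T|)\big)^d\,\Val_H(T)$.
\end{lemma}
\begin{proof}
Every set of size $t$ has a vertex whose deletion loses at most a $d/t$ fraction of the value. Repeated deletion retains the fraction $\prod_{t=k+1}^{|T|}(1-d/t)=\binom kd/\binom{|T|}d\ge(k/d)^d/|T|^d$.
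\end{proof}

\section{Bias Independence}

\subsection{Hardness Using \dksh}

\begin{lemma}\label{lem:down}
If $\beta\in\cM_\psi$ and $d=\|\beta\|_0$, then $\alpha_{(\mu)}(\dksh_d)\ge(2r)^{-2r}\alpha_{\le\mu}(\psi)$.
\end{lemma}
\begin{proof}
Let $H=(V,E)$ have arity $d$ and $n$ vertices, and put $k=\lfloor\mu n\rfloor$. We may assume $k\ge d\ge1$. Given an $\alpha$-approximation for $\psi$, it suffices to find $T\subseteq V$ with
\[
|T|\le2r\mu n\qquad\text{and}\qquad\Val_H(T)\ge\alpha\,\Opt_\mu(H).
\]
Indeed, $|T|\le4rk$, so if $|T|>k$ then Lemma~\ref{lem:shrink} makes $T$ feasible and retains a $(4rd)^{-d}\ge(2r)^{-2r}$ fraction of its value. If $\mu\ge1/(2r)$, take $T=V$.

Otherwise let $J=\{j:\beta_j=1\}$ and build an instance $\Psi$ as follows. For $j\in J$ and $v\in V$ there is a variable $(v,j)$ of weight $1/(rn)$. For $j\in[r]\setminus J$ there is a variable $z_j$ of weight $1/r$. List each hyperedge as $(v_j)_{j\in J}$, and turn it into the constraint whose $j$-th entry is $(v_j,j)$ for $j\in J$ and $z_j$ for $j\notin J$.

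If $S$ is optimal for $H$, the indicator of $S\times J$ has weight at most $\mu$ and equals $\beta$ on every constraint coming from a hyperedge inside $S$. So $\Opt_\mu(\Psi)\ge\Opt_\mu(H)$. The labeling $\sigma$ returned for $\Psi$ has weight at most $2\mu<1/r$. Hence all $z_j$ are $0$, and the set $T=\{v:\sigma(v,j)=1\text{ for some }j\}$ has at most $2r\mu n$ elements. Every satisfied constraint $e$ has $\sigma(e)\le\beta$, so $\sigma(e)=\beta$ by minimality. Its hyperedge therefore lies in $T$.
\end{proof}

\subsection{Algorithm Using \dksh}

\begin{lemma}\label{lem:up}
We have $\alpha_{\le\mu}(\psi)\ge\frac12(\eta/12)^r\min_{\beta\in\cM_\psi}\alpha_{(\mu)}(\dksh_{\|\beta\|_0})$.
\end{lemma}
\begin{proof}
Let $\Psi$ have $n$ variables and an optimal labeling $\sigma^*$. For a constraint $e$, let $e_\beta$ be the set of its variables in the positions where $\beta$ is $1$. Every accepting string dominates a minimal one. So for some $\beta\in\cM_\psi$,
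\[
\Pr_{e\sim E}[\sigma^*\equiv1\text{ on }e_\beta]\ge2^{-r}\Opt_\mu(\Psi).
\]
The algorithm tries every $\beta$ and keeps the best result, so fix this one. Call $e$ \emph{light} if the variables of $e_\beta$ have total weight at most $\mu$. All the constraints counted above are light.

{\bf Removing the Weights.} Replace each variable $v$ by a cloud $C_v$ of $\lfloor nw(v)/\mu\rfloor+1$ vertices. Add isolated vertices to reach a total of $N=\lceil2n/\mu\rceil$. To sample a hyperedge, draw a light constraint $e$ and pick a uniform vertex from $C_v$ for each $v\in e_\beta$. The clouds of the variables with $\sigma^*(v)=1$ contain at most $2n\le\mu N$ vertices. An $\alpha$-approximation for $\dksh_{\|\beta\|_0}$ therefore returns a set $T$, of size at most $\mu N\le3n$, for which the numbers $x_v=|T\cap C_v|/|C_v|$ satisfy
\[
\Ex_{e\sim E}\Big[\one[e\text{ light}]\prod_{v\in e_\beta}x_v\Big]\ge\alpha2^{-r}\Opt_\mu(\Psi)
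\qquad\text{and}\qquad
\sum_vw(v)x_v\le\frac\mu n|T|\le3\mu .
\]

{\bf Rounding.} Put $\theta=\eta/6$, and set each $\sigma(v)$ to $1$ independently with probability $\theta x_v$. Define
\[
\Phi(\sigma)=\Ex_{e\sim E}\Big[\one[e\text{ light}]\cdot\one[\sigma(e)=\beta]\cdot\Big(1-\frac1{\eta\mu}\sum_{v\notin e}w(v)\sigma(v)\Big)\Big].
\]
For fixed $e$, the last factor is independent of $\sigma(e)$ and has mean at least $1/2$. Also $\Pr[\sigma(e)=\beta]\ge\theta^r\prod_{v\in e_\beta}x_v$, because $1-\theta x_v\ge\theta$. Hence
\[
\Ex\,\Phi(\sigma)\ge\tfrac12(\eta/12)^r\alpha\,\Opt_\mu(\Psi).
\]
Since $\Phi$ is a polynomial of degree at most $r+1$, the method of conditional expectations finds a labeling $\sigma$ that attains this bound. Clearly $\Val_\Psi(\sigma)\ge\Phi(\sigma)$. If $\Phi(\sigma)>0$, some constraint $e$ contributes positively. Then $\sigma$ has weight at most $\mu$ inside $e$ and at most $\eta\mu$ outside it, as required. If $\Phi(\sigma)\le0$, return the all-zero labeling.
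\end{proof}

\subsection{Proofs of Theorems~\ref{thm:cond} and~\ref{thm:curve} and Corollary~\ref{cor:tight}}

Lemmas~\ref{lem:down} and~\ref{lem:up} together are Theorem~\ref{thm:curve}. For $i\le1$ we have $\alpha_{(\mu)}(\dksh_i)=1$. For $i\ge2$, Theorem~\ref{thm:hard}, proved below, gives $\alpha_{(\mu)}(\dksh_i)=O_i(\mu^{i-1}\ln(1/\mu))$, which tends to $0$ with $\mu$. Substituting these facts into Theorem~\ref{thm:curve} proves Theorem~\ref{thm:cond}. Theorem~\ref{thm:alg} supplies the matching lower bound for $i\ge2$. That bound decreases with $i$, so Corollary~\ref{cor:tight} follows.\qed

\part{Hardness of Approximation}

\section{Hardness for \dksh}

Let $G$ be a regular graph on a set $V$ of $n$ vertices. We write $u\sim G(v)$ for a random neighbor of $v$, and $(Gh)(v)=\Ex_{u\sim G(v)}h(u)$. Expectations over $V$ and its powers are uniform. By regularity, a random neighbor of a uniform vertex is uniform, so $\Ex[Gh]=\Ex h$. The fraction of edges inside a set $S$ is $\Val_G(S)=\Ex[\one_S\cdot G\one_S]$.

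\begin{conjecture}[SSEH~\cite{RS10}]\label{conj:sseh}
For every $\epsilon>0$ there is $\delta>0$ for which it is {\sf NP}-hard to distinguish the following cases for a regular graph $G$.
\begin{itemize}
\item {\bf YES.} Some set $S$ of volume $\delta$ has $\Val_G(S)\ge(1-\epsilon)\delta$.
\item {\bf NO.} Every set $S$ of volume $\delta$ has $\Val_G(S)\le\epsilon\delta$.
\end{itemize}
\end{conjecture}

The formulation in~\cite{GL22} promises expansion for all volumes in $[\delta/M,M\delta]$, and the above is its case $M=1$. We may assume that $\delta n$ is an integer and at least $2$. The promise extends to other volumes in the usual way.

\begin{observation}\label{obs:scale}
In the NO case, if $z\ge\delta$ and $\Vol(Z)\le z$, then $\Val_G(Z)\le4\epsilon z^2/\delta$.
\end{observation}
\begin{proof}
By enlarging $Z$, assume $\delta\le\Vol(Z)\le z$. Lemma~\ref{lem:shrink} with $d=2$ and $k=\delta n$ gives $\epsilon\delta\ge(\delta/(2z))^2\,\Val_G(Z)$.
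\end{proof}

Taking $Z=V$ shows that there are no NO instances unless $\delta\le4\epsilon$. So we assume $\delta\le4\epsilon$.

\subsection{The Reduction}

{\bf Parameters.} Put $L=r/\mu$, so that $L\ge2r\ge4$. Take $\epsilon=L^{-(r+9)}$ and the corresponding $\delta$ from Conjecture~\ref{conj:sseh}. Set
\[
R=\Big\lfloor\frac\mu\delta\Big\rfloor,\qquad
m=\Big\lfloor\frac R{18r^2\ln L}\Big\rfloor,\qquad
\kappa=\frac{2\ln L}R .
\]
Since $\delta\le4\epsilon$ and $\ln L\le L/2$, we have $R\ge\mu/(2\delta)\ge L^{10}/8\ge18r^2\ln L$. It follows that
\begin{equation}\label{eq:param}
\frac\mu{72\,\delta r^2\ln L}\le m\le\frac R2
\qquad\text{and}\qquad
\delta\le\kappa\le L^2\delta .
\end{equation}

The hypergraph $H$ is defined in Figure~\ref{fig:red}. As $R$ is a constant, $H$ can be constructed in polynomial time. The tags $j$ only serve to keep the $r$ vertices of a hyperedge distinct.

\begin{figure}[ht!]
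\begin{mdframed}
{\bf Vertex Set.} $V^R\times[r]$.

{\bf Hyperedge Distribution.}
\begin{enumerate}
\item Sample independent uniform vertices $A_1,\dots,A_m\in V$.
\item Independently for each $j\in[r]$, sample $B^j\in V^R$ with independent coordinates: $B^j_i\sim G(A_i)$ for $i\le m$, and $B^j_i$ uniform for $i>m$.
\item Apply an independent uniform permutation $\pi_j$ to the coordinates of each $B^j$, and output $\{(\pi_jB^j,j):j\in[r]\}$.
\end{enumerate}
\end{mdframed}
\caption{Reduction from Small Set Expansion to \dksh}\label{fig:red}
\end{figure}

\subsection{Completeness Analysis}

Let $S$ be the set given by the YES case. Let $T$ consist of all $(B,j)$ such that some coordinate of $B$ lies in $S$. Then $\Vol(T)\le R\delta\le\mu$.

For each $i\le m$, a union bound shows that $A_i,B^1_i,\dots,B^r_i$ all lie in $S$ with probability at least $\delta(1-r\epsilon)\ge\delta/2$. These $m$ events are independent, and each of them places the hyperedge inside $T$. Since $m\delta\le1$, the bound~\eqref{eq:param} gives
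\begin{equation}\label{eq:yes}
\Val_H(T)\ge1-(1-\delta/2)^m\ge\frac{m\delta}4\ge\frac\mu{288\,r^2\ln L}.
\end{equation}

\subsection{Soundness Analysis}

Let $\phi(x)=x\ln x-x+1$, with $\phi(0)=1$. Then $\phi(1)=\phi'(1)=0$ and $\phi''(x)=1/x$. So $\phi$ is convex, nonnegative, and increasing on $[1,\infty)$. For $h:V\to\mathbb{R}_{\ge0}$ of mean $1$, define $\Ent(h)=\Ex[\phi(h)]=\Ex[h\ln h]$.

The first lemma is where the random permutations are used.

\begin{lemma}\label{lem:entropy}
Let $F:V^N\to[0,L]$ have mean $1$ and be invariant under permutations of its coordinates. Then $h(v)=\Ex[F(y)\mid y_1=v]$ satisfies $\Ent(h)\le(\ln L)/N$.
\end{lemma}
\begin{proof}
Draw $Y\in V^N$ with $\Pr[Y=y]=F(y)/n^N$. No outcome has probability above $L/n^N$, so the Shannon entropy of $Y$ is at least $N\ln n-\ln L$. By symmetry, each coordinate of $Y$ has distribution $h/n$, and hence entropy $\ln n-\Ent(h)$. Subadditivity of entropy gives $N\ln n-\ln L\le N(\ln n-\Ent(h))$.
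\end{proof}

The second lemma is where expansion is used.

\begin{lemma}\label{lem:step}
Let $G$ be a NO instance. If $h:V\to[0,L]$ has mean $1$ and $\Ent(h)\le\kappa$, then
\[
\Ex[(Gh)^r]\le1+9r^2\kappa .
\]
\end{lemma}
\begin{proof}
By Jensen's inequality, $\Ex[\phi(Gh)]\le\Ex[\phi(h)]\le\kappa$. Define
\[
U=\{v:h(v)>1+1/r\}\qquad\text{and}\qquad W=\{v:(Gh)(v)>1+2/r\}.
\]

{\bf The Set $W$ is Negligible.} Since $\phi''\ge2/3$ on $[1,3/2]$, we have $\phi(1+1/r)\ge1/(3r^2)$. By Markov's inequality, $U$ and $W$ each have volume at most $3r^2\kappa$. Moreover $Gh\le1+1/r+L\cdot G\one_U$, so $G\one_U\ge1/(rL)$ on $W$. Observation~\ref{obs:scale} with $z=6r^2\kappa\ge\delta$ now gives
\[
\Vol(W)\le rL\,\Ex[\one_W\cdot G\one_U]\le rL\,\Val_G(U\cup W)\le144\,\epsilon\,r^5L\,\kappa^2/\delta .
\]
Using $\kappa/\delta\le L^2$ and $r\le L/2$, we obtain $L^r\Vol(W)\le18\epsilon L^{r+6}\cdot r^2\kappa\le r^2\kappa$.

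{\bf The Estimate Outside $W$.} For $0\le x\le1+2/r$,
\[
x^r\le1+r(x-1)+8r^2\phi(x).
\]
Indeed, the two sides have the same value and derivative at $x=1$. Their second derivatives satisfy $r(r-1)x^{r-2}\le8r^2/x$, because $x^{r-1}\le\exp(2)<8$. The right side is positive for larger $x$, and $Gh\le L$. So everywhere on $V$,
\[
(Gh)^r\le1+r(Gh-1)+8r^2\phi(Gh)+L^r\one_W .
\]
Taking expectations gives $\Ex[(Gh)^r]\le1+0+8r^2\kappa+r^2\kappa$.
\end{proof}

{\bf Symmetrizing.} Let $G$ be a NO instance, and let $T\subseteq V^R\times[r]$ have volume at most $\mu$. For a uniform permutation $\pi$ and a uniform $j\in[r]$, define
\[
f(B)=\max\Big\{\frac1L,\ \Pr_{\pi,j}\big[(\pi B,j)\in T\big]\Big\}\qquad(B\in V^R).
\]
The function $f$ is symmetric, takes values in $[1/L,1]$, and has mean at most $\mu+1/L=(1+1/r)\mu$. Let $(A,B)$ be distributed as $(A,B^1)$ in Figure~\ref{fig:red}, and put
\[
X_t=\Ex[f(B)\mid A_1,\dots,A_t]\qquad(0\le t\le m).
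\]
The tuple $B$ is uniform, so $X_0\le(1+1/r)\mu$. Given $A$, the $r$ vertices of the hyperedge are independent, and their probabilities of lying in $T$ have average at most $X_m$. By the AM--GM inequality,
\begin{equation}\label{eq:amgm}
\Val_H(T)\le\Ex[X_m^r].
\end{equation}

{\bf Revealing One Vertex.} Fix $t<m$ and condition on $A_1,\dots,A_t$. The coordinates $B_{t+1},\dots,B_R$ remain uniform and independent, and they are independent of $B_1,\dots,B_t$. For $y\in V^{R-t}$ define
\[
F(y)=\frac1{X_t}\,\Ex\big[f(B_1,\dots,B_t,y)\mid A_1,\dots,A_t\big].
\]
This function is symmetric and has mean $1$. It is at most $L$, since $f\le1$ and $X_t\ge1/L$. Its marginal $h(v)=\Ex[F(y)\mid y_1=v]$ therefore has mean $1$ and is at most $L$. By Lemma~\ref{lem:entropy} and~\eqref{eq:param}, $\Ent(h)\le(\ln L)/(R-t)\le\kappa$.

Revealing $A_{t+1}$ changes only the distribution of $B_{t+1}$, from uniform to $G(A_{t+1})$. Thus $X_{t+1}=X_t\cdot(Gh)(A_{t+1})$. Since $A_{t+1}$ is uniform, Lemma~\ref{lem:step} gives
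\begin{equation}\label{eq:grow}
\Ex[X_{t+1}^r\mid A_1,\dots,A_t]\le(1+9r^2\kappa)\,X_t^r .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:hard}}

The YES case is~\eqref{eq:yes}. In the NO case, our choice of $m$ ensures $9r^2\kappa m\le1$. By~\eqref{eq:amgm} and~\eqref{eq:grow}, every set $T$ of volume at most $\mu$ satisfies
\[
\Val_H(T)\le(1+9r^2\kappa)^m\,(1+1/r)^r\mu^r\le\exp(2)\,\mu^r\le8\mu^r .
\]
This proves the theorem.\qed

\part{Approximation Algorithm for \dksh}

\section{Proof of Theorem~\ref{thm:alg}}

Let $H=(V,E)$ have arity $r$ and $n$ vertices. If $\mu n<32r^2$, then $n$ is bounded and we search exhaustively. Otherwise, consider the following semidefinite program over positive semidefinite matrices $(y_{uv})_{u,v\in V}$. Maximize $\Ex\,y_{uv}$, where $\{u,v\}$ is a uniform pair inside a random hyperedge, subject to
\[
0\le y_{uv}\le y_{vv}\le1,\qquad\sum_zy_{zz}\le\mu n,\qquad\sum_zy_{vz}\le\mu n\,y_{vv}\qquad(u,v\in V).
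\]
The choice $y_{uv}=\one[u,v\in T]$ for an optimal set $T$ shows that the maximum is at least $\Opt_\mu(H)$. We round an optimal solution as in Figure~\ref{fig:alg}, ignoring numerical precision as usual.

\begin{figure}[ht!]
\begin{mdframed}
Let $\ell=\frac12\ln(1/\mu)$ and $q_v=\max\{y_{vv},\mu\}$.
\begin{enumerate}
\item Sample a centered Gaussian vector $(g_v)_{v\in V}$ with covariances $c_{uv}=\ell\mu\,y_{uv}/(q_uq_v)$, and put $P_v=q_v\exp(g_v-c_{vv}/2)$.
\item If $\sum_zP_z\le14\mu n$, put $p_v=\min\{1,P_v/14\}$ for all $v$. Otherwise put $p=0$.
\item Place each $v$ in $T$ independently with probability $s_v=(1-1/r)\mu+p_v/(2r)$.
\item Output $T$ if $|T|\le\mu n$, and the empty set otherwise.
\end{enumerate}
\end{mdframed}
\caption{Algorithm for \dksh}\label{fig:alg}
\end{figure}

{\bf Pairs.} Fix $u,v\in V$. The Gaussian moment generating function gives
\[
\Ex[P_uP_v]=q_uq_v\exp(c_{uv})\ge\ell\mu\,y_{uv}.
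\]
Let $\widetilde\Ex$ denote expectation under the probability measure with density proportional to $P_uP_v$. The same formula gives $\widetilde\Ex P_z=q_z\exp(c_{uz}+c_{vz})$ for every $z$, including $z\in\{u,v\}$. All covariances lie in $[0,\ell]$, and by convexity $\exp(x)\le1+x/(2\ell\mu)$ on $[0,2\ell]$. Hence
\[
\widetilde\Ex P_z\le q_z+\frac{y_{uz}}{2q_u}+\frac{y_{vz}}{2q_v}.
\]
By the constraints, the right side is at most $2$, and its sum over $z$ is at most $3\mu n$. So $P_u+P_v+\sum_zP_z/(\mu n)$ has mean at most $7$ under the new measure. It is therefore at most $14$ with probability at least $1/2$ under that measure. On this event $p_up_v=P_uP_v/196$, and consequently
\begin{equation}\label{eq:pair}
\Ex[p_up_v]\ge\frac{\Ex[P_uP_v]}{392}\ge\frac{\mu\ln(1/\mu)}{784}\,y_{uv}.
\end{equation}

{\bf Hyperedges.} Fix $p$ and a hyperedge $e$. Expand the product below and keep only the terms of degree two in $p$:
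\[
\Pr[e\subseteq T]=\prod_{v\in e}s_v\ge\frac{((1-1/r)\mu)^{r-2}}{4r^2}\sum_{\{u,v\}\subseteq e}p_up_v
\ge\frac{\mu^{r-2}}{48}\,\Ex_{\{u,v\}\subseteq e}[p_up_v].
\]
We always have $\sum_vp_v\le\mu n$. So $|T\setminus e|$ has mean at most $(1-1/(2r))\mu n$ and variance at most $\mu n$, and it is independent of $T\cap e$. Since $r\le\mu n/(4r)$, Chebyshev's inequality gives $\Pr[|T\setminus e|>\mu n-r]\le16r^2/(\mu n)\le1/2$. Thus the last step of the algorithm loses at most a factor of $2$.

{\bf Putting Things Together.} Average over $p$ and $e$ and apply~\eqref{eq:pair}. The expected value of the output is at least $a\,\Opt_\mu(H)$, where $a=10^{-5}\mu^{r-1}\ln(1/\mu)$. The value never exceeds $\Opt_\mu(H)$, so each run achieves the ratio $a/2$ with probability at least $a/2$. Taking the best of $\lceil n/a\rceil$ runs achieves it with high probability.\qed

\begin{thebibliography}{BKRW17}

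\bibitem[BKRW17]{BKRW17}
M.~Braverman, Y.~K. Ko, A.~Rubinstein and O.~Weinstein.
ETH hardness for densest-$k$-subgraph with perfect completeness. In \emph{SODA}, 2017.

\bibitem[CHK11]{CHK11}
M.~Charikar, M.~Hajiaghayi and H.~Karloff.
Improved approximation algorithms for label cover problems. \emph{Algorithmica}, 61, 2011.

\bibitem[FS97]{FS97}
U.~Feige and M.~Seltser.
On the densest $k$-subgraph problem. Technical report, Weizmann Institute, 1997.

\bibitem[GL22]{GL22}
S.~Ghoshal and E.~Lee.
A characterization of approximability for biased CSPs. In \emph{STOC}, 2022. arXiv:2201.04617.

\bibitem[GL23]{GL23}
S.~Ghoshal and E.~Lee.
On lifting integrality gaps to SSEH hardness for globally constrained CSPs. In \emph{FOCS}, 2023. arXiv:2308.09667.

\bibitem[IMR14]{IMR14}
R.~Impagliazzo, C.~Moore and A.~Russell.
An entropic proof of Chang's inequality. \emph{SIAM J. Discrete Math.}, 28, 2014. arXiv:1205.0263.

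\bibitem[KKT15]{KKT15}
G.~Kindler, A.~Kolla and L.~Trevisan.
Approximation of non-boolean 2CSP. arXiv:1504.00681, 2015.

\bibitem[KS15]{KS15}
S.~Khot and R.~Saket.
Approximating CSPs using LP relaxation. In \emph{ICALP}, 2015.

\bibitem[LRV13]{LRV13}
A.~Louis, P.~Raghavendra and S.~Vempala.
The complexity of approximating vertex expansion. In \emph{FOCS}, 2013. arXiv:1304.3139.

\bibitem[Man18]{Man18}
P.~Manurangsi.
Inapproximability of maximum biclique problems, minimum $k$-cut and densest at-least-$k$-subgraph from the small set expansion hypothesis. \emph{Algorithms}, 11, 2018. arXiv:1705.03581.

\bibitem[MNT16]{MNT16}
P.~Manurangsi, P.~Nakkiran and L.~Trevisan.
Near-optimal UGC-hardness of approximating Max $k$-CSP$_R$. In \emph{APPROX}, 2016.

\bibitem[Nev76]{Nev76}
J.~Neveu.
Sur l'esp\'erance conditionnelle par rapport \`a un mouvement brownien. \emph{Ann. Inst. H. Poincar\'e B}, 12, 1976.

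\bibitem[Ras26]{Ras26}
S.~Rashkovits.
Constant-factor hardness for densest $k$-subgraph from a weighted cut gap. arXiv:2612.14509, 2026.

\bibitem[RS10]{RS10}
P.~Raghavendra and D.~Steurer.
Graph expansion and the unique games conjecture. In \emph{STOC}, 2010.

\bibitem[RST12]{RST12}
P.~Raghavendra, D.~Steurer and M.~Tulsiani.
Reductions between expansion problems. In \emph{CCC}, 2012. arXiv:1011.2586.

\end{thebibliography}

\end{document}
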